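\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
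\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\herm}{\mathsf{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}

\title{Foliations with transverse Cartan geometries on complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nonsingular holomorphic foliations of arbitrary codimension on a compact complex torus that admit a transverse parabolic geometry. They are the transverse intersections of a linear foliation with foliations given by explicit theta functions with values in algebras $\CC[t]/(p)$.

Biswas and Dumitrescu conjectured that a transverse Cartan geometry forces a foliation of a torus to be linear. We decide this for every parabolic or primitive model: it is true exactly when the model has no factor $(\PGL_{k+1},\PP^k)$. For an arbitrary model, we show that every exception is tangent, on a finite cover, to one of the foliations given by theta functions.
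\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ghys \cite{ghys} classified the nonsingular holomorphic foliations of codimension one on a compact complex torus $T=V/\Gamma$. Such a foliation is either {\em linear}, that is, invariant under translations, or it is defined by the sum of a holomorphic $1$-form and a meromorphic $1$-form coming from an elliptic quotient of $T$. Brunella \cite{brunella} later treated singular foliations of codimension one. From now on, all foliations are holomorphic and nonsingular.

Lo Bianco and Pereira \cite{LBP} showed that nothing so simple holds in higher codimension, where the dynamics can be as complicated as that of a singular foliation by curves on an abelian variety. It is therefore natural to impose a transverse geometric structure. A general framework for this is the notion of {\em transverse Cartan geometry} modelled on a homogeneous space $G/H$ (see \cite{BD-branched}). It includes transverse affine, projective and conformal connections, flat or not.

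Biswas and Dumitrescu proved that holomorphic Cartan geometries on tori are translation invariant when $G$ is affine \cite{BD-tori}. In \cite{BD-survey} they conjectured the foliated analogue:
\begin{equation}\label{eq conjecture}
\parbox{0.78\textwidth}{\em a foliation of a compact complex torus with a transverse Cartan geometry of type $(G,H)$ is linear.}
\end{equation}
They showed in \cite{BD-projective} that generic foliations in Ghys' family, with enough poles, have no transverse projective structure. Fazoli, Melo and Pereira \cite[Theorem 4.4]{FMP} characterized, on surfaces, those that have one. These foliations and their products are exceptions to \eqref{eq conjecture} for the models $\PP^1\times\dots\times\PP^1$, so the problem is to find the models for which \eqref{eq conjecture} holds and to describe the exceptions for the others.

In higher codimension, the closest result is the recent one of \cite{BD-turbulent}. There, a foliation is called {\em turbulent} if its tangent spaces span $V$, and it is shown that every transverse Cartan geometry on a turbulent foliation is flat. The classification of the turbulent foliations that carry such a geometry is posed there as an open question.

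\

In this article we solve both problems for parabolic geometries, in all dimensions and codimensions. We call a model $(G,H)$ {\em parabolic} if it is a product of factors $(G_i,P_i)$, with $G_i$ simple of adjoint type and $P_i$ a proper parabolic subgroup. We call it {\em primitive} if $G$ acts faithfully on $G/H$ and the Lie algebra $\fh$ is maximal in $\fg$. A model is {\em projective} if it is given by $\PGL_{k+1}$ acting on $\PP^k$ for some $k\geq1$.

The exceptions to \eqref{eq conjecture} are built as follows. Let $A=\CC[t]/(p)$ with $\deg p=k+1\geq 2$. Let $B=V_B/\Gamma_B$ be a non-zero abelian variety which is a quotient of $T$, and write $\bar x$ for the image in $V_B$ of $x\in V$. Take theta functions $\theta_0,\dots,\theta_k$ of one ample line bundle on $B$, a linear map $\ell:V\to A$, and elements $c_0,\dots,c_k\in A$ and $\tau\in V_B\otimes A$. Set
\begin{equation}\label{eq theta}
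\vartheta(x)=e^{\ell(x)}\sum_{j=0}^k c_j\,\theta_j(\bar x+\tau)\ \in A,
\end{equation}
where $\theta_j(\bar x+\tau)$ is computed by Taylor expansion in each local factor of $A$. If $\vartheta$ never vanishes and $[\vartheta]:V\to\PP(A)$ is a submersion, its fibres define a foliation of codimension $k$ on $T$. We call it a {\em theta foliation}. Like those of Ghys, it is defined by closed meromorphic $1$-forms, namely the components of $\vartheta^{-1}d\vartheta$ in $A/\CC$.

\begin{theorem}\label{tm classification}
A foliation of a compact complex torus admits a transverse Cartan geometry with parabolic model if and only if it is the transverse intersection of a linear foliation and finitely many theta foliations.

If the model is projective and the foliation is not linear, then the geometry is flat and the foliation is a theta foliation.
\end{theorem}

Here the linear foliation may have a single leaf, and there may be no theta foliations. Next, we determine the models that satisfy the conjecture.

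\begin{theorem}\label{tm models}
For a primitive model, \eqref{eq conjecture} holds if and only if the model is not projective. For a parabolic model, it holds if and only if no factor $(G_i,P_i)$ is projective.
\end{theorem}

For instance, \eqref{eq conjecture} holds for conformal geometries in codimension at least three, for contact projective geometries, and for all parabolic geometries of exceptional type. It fails for projective geometries in every codimension. Projective geometry lies behind the exceptions for all other models as well.

\begin{theorem}\label{tm general}
Let $\Ff$ be a non-linear foliation of a compact complex torus, with a transverse Cartan geometry of arbitrary type $(G,H)$. Then, for some $k\geq1$:
\begin{enumerate}[label=(\roman*)]
\item there are a subalgebra $\fh\subset\fm\subset\fg$ and a surjection of Lie algebras $\fm\to\mathfrak{sl}_{k+1}$ such that the image of $\fh$ fixes a point of $\PP^k$;
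\item on a finite \'etale cover, $\Ff$ is tangent to a theta foliation of codimension $k$.
\end{enumerate}
\end{theorem}

For models that are neither parabolic nor primitive, this is only a necessary condition and we do not obtain a full classification. We also do not treat the branched geometries of \cite{BD-branched}. We can nevertheless say exactly on which tori the conjecture fails.

\begin{theorem}\label{tm existence}
A compact complex torus of dimension $n$ carries a non-linear transversely projective foliation of codimension $q$ if and only if it surjects onto an abelian variety $B$ with
\[
1\leq\dim B\leq\min(q,\,n-q).
\]
It carries a non-linear foliation with a transverse Cartan geometry of some type if and only if it surjects onto an abelian variety $B$ with $1\leq\dim B\leq n/2$.
\end{theorem}

The proofs rest on the study of an equivariant map from $V$ to a flag variety which is transverse to the orbits of a commutative group $Z$. A dimension count in the cotangent bundle shows that $Z$ has a dense orbit in every invariant subvariety met by the map. Counting polar parts of invariant $1$-forms, we then find that the flag variety has the Fano index of a projective space.

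\

Section \ref{sc review} collects facts on flat bundles over tori and on transverse Cartan geometries, and describes theta foliations. Section \ref{sc flag} deals with equivariant maps to flag varieties. In Section \ref{sc geometries} we construct such a map from a transverse Cartan geometry and prove Theorem \ref{tm general}. The other three theorems are proved in Section \ref{sc parabolic}.

\section{Flat bundles and foliations on complex tori}\label{sc review}

Throughout, $T=V/\Gamma$ has dimension $n$, and we identify $V$ with the space of holomorphic vector fields on $T$. Subtori are complex, and the Lie algebra of a subtorus $K$ is written $\fk\subset V$. Chern classes have real coefficients.

\subsection{Normalized representations}

A representation $\rho:\Gamma\to\GL(W)$ defines a flat bundle $\Ee_\rho$, whose sections are the maps $s:V\to W$ with $s(x+\gamma)=\rho(\gamma)s(x)$. We say that $\rho$ is {\em normalized} if it is a direct sum of representations
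\[
\gamma\longmapsto u(\gamma)\,e^{N(\gamma)},
\]
where $u$ is a unitary character and $N$ is an antilinear map on $V$ whose values are commuting nilpotent endomorphisms. This property passes to duals, tensor products, subquotients, and restrictions to subgroups of finite index. The following lemma is standard, but we need it for maps to $T$ and so we include a proof.

\begin{lemma}\label{lm normalized}
Let $\rho:\Gamma\to\GL(W)$ be a representation.
\begin{enumerate}[label=(\roman*)]
\item There is a $\CC$-linear map $\ell$ from $V$ to the algebra generated by $\rho(\Gamma)$ such that $\rho\, e^{-\ell}$ is normalized. Multiplication by $e^{-\ell}$ is a holomorphic isomorphism $\Ee_\rho\cong\Ee_{\rho e^{-\ell}}$.
\item Suppose that $\rho$ is normalized, and let $g:Y\to T$ be a holomorphic map from a connected compact K\"ahler manifold. Then every holomorphic section of $g^*\Ee_\rho$ is flat.
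\end{enumerate}
\end{lemma}

\begin{proof}
The algebra in (i) is commutative and finite dimensional, so $\rho=e^\lambda$ for an $\RR$-linear map $\lambda$ from $V$ to this algebra. In each local factor, write $\lambda=\lambda_s+\lambda_n$ with $\lambda_s$ scalar and $\lambda_n$ nilpotent. Take for $\ell$ the sum of the $\CC$-linear form with the same real part as $\lambda_s$ and the $\CC$-linear part of $\lambda_n$.

For (ii), we may assume that $\rho=ue^N$, with $N$ strictly upper triangular. If $s$ is a holomorphic section, then $\sigma=e^{-N}s$ is a smooth section of $g^*\Ee_u\otimes W$, and its components satisfy
\[
\bar\partial\sigma_i=-\sum_{j>i}g^*(dN_{ij})\,\sigma_j .
\]
Suppose that $\sigma_j$ is flat for all $j>i$. Then the right-hand side is an antiholomorphic $1$-form with values in a unitary flat line bundle, so it is harmonic. Being $\bar\partial$-exact, it vanishes. Hence $\sigma_i$ is holomorphic, and it is flat by the maximum principle. By descending induction, $d\sigma=0$ and $g^*(dN)\sigma=0$. Therefore $ds=0$.
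\end{proof}

\begin{theorem}[\cite{matsushima, morimoto}; see also \cite{BG}, Theorem 4.1]
A holomorphic vector bundle on $T$ with a holomorphic connection admits a flat holomorphic connection.
\end{theorem}

By Lemma \ref{lm normalized}, such a bundle has a flat connection $\nabla^0$ with normalized monodromy, and every global holomorphic tensor on it is parallel for $\nabla^0$. In particular, a tensor that vanishes at one point vanishes identically.

\subsection{Transverse Cartan geometries}

We identify a foliation with its tangent bundle $\Ff\subset V\otimes\Oo_T$, and we denote its normal bundle by $\Nn_\Ff$. A foliation $\Ff$ is the {\em transverse intersection} of foliations $\Ff_i$ if the map $V\otimes\Oo_T\to\bigoplus_i\Nn_{\Ff_i}$ is surjective with kernel $\Ff$.

Let $G$ be a connected complex Lie group and $H$ a closed complex subgroup. For a principal $H$-bundle $E$ and an $H$-module $W$, we write $E(W)$ for the associated vector bundle.

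\begin{definition}[cf. \cite{BD-branched}]
A {\em transverse Cartan geometry of type $(G,H)$} on $\Ff$ is a holomorphic principal $H$-bundle $E\to T$ with a $\fg$-valued holomorphic $1$-form $\omega$ on $E$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\omega$ is $H$-equivariant and restricts to the Maurer--Cartan form on the fibres;
\item the induced map $V\otimes\Oo_T\to E(\fg/\fh)$ is surjective with kernel $\Ff$;
\item the curvature $\kappa=d\omega+\frac12[\omega,\omega]$, seen as an $E(\fg)$-valued $2$-form on $T$, satisfies $\kappa(v,\cdot)=0$ for all $v\in\Ff$.
\end{enumerate}
\end{definition}

The kernel of $\omega$ is the flat partial connection along $\Ff$ that appears in \cite{BD-branched}. The form $\omega$ induces a holomorphic connection $\nabla$ on $E(\fg)$. The geometry is {\em flat} if $\kappa=0$. In that case it amounts to a submersion $V\to G/H$ that defines $\Ff$ and is equivariant for a representation $\Gamma\to G$. A foliation is {\em transversely projective} if it has a flat geometry with projective model.

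The {\em span} of $\Ff$ is the subspace
\[
U=\sum_{x\in T}\Ff_x\subset V .
\]
Thus $\Ff$ is linear if and only if $\Ff=U\otimes\Oo_T$. For $U=V$, the next observation is contained in \cite[Section 2]{BD-turbulent}.

\begin{lemma}\label{lm positive}
Every non-zero quotient bundle $\Qq$ of $(U\otimes\Oo_T)/\Ff$ has $c_1(\Qq)\neq0$.
\end{lemma}

\begin{proof}
The surjection $U\otimes\Oo_T\to\Qq$ defines a map from $T$ to a Grassmannian, and $\det\Qq$ is the pull-back of an ample line bundle. If $c_1(\Qq)=0$, this map is constant. Then all the $\Ff_x$ lie in one proper subspace of $U$, which is absurd.
\end{proof}

The same argument shows that $\Ff$ is linear if and only if $c_1(\Nn_\Ff)=0$.

\subsection{Theta foliations}

Let $L$ be an ample line bundle on $B$, with Hermitian form $\herm$ (linear in the first variable) and semicharacter $\alpha$. Its theta functions are the entire functions on $V_B$ with $\theta(z+\gamma)=j(\gamma,z)\theta(z)$, where
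\[
j(\gamma,z)=\alpha(\gamma)\exp\left(\pi\herm(z,\gamma)+\tfrac\pi2\herm(\gamma,\gamma)\right);
\]
see \cite[Chapters 2 and 3]{BL}. Extend $\herm$ to be $A$-linear in the first variable. Then \eqref{eq theta} satisfies
\begin{equation}\label{eq functional}
\vartheta(x+\gamma)=j(\bar\gamma,\bar x)\,\chi(\gamma)\,\vartheta(x),
\end{equation}
where $\chi(\gamma)=\exp(\ell(\gamma)+\pi\herm(\tau,\bar\gamma))$ is a homomorphism $\Gamma\to A^\times$. So a theta foliation $\Ff$ is well defined on $T$ and transversely projective. Writing $L_T$ for the pull-back of $L$, the Euler sequence gives
\begin{equation}\label{eq euler}
0\longrightarrow\Oo_T\longrightarrow L_T\otimes\Ee_\chi\longrightarrow\Nn_\Ff\longrightarrow0 .
\end{equation}
Hence $c_1(\Nn_\Ff)=(k+1)c_1(L_T)\neq0$, and $\Ff$ is not linear. The converse below is a concrete form of Mukai's correspondence between homogeneous bundles and modules of finite length \cite{mukai}.

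\begin{proposition}\label{pr normal form}
Let $A=\CC[t]/(p)$ have dimension $k+1$, and let $\delta:V\to\PP(A)$ be a submersion, equivariant for a representation $\Gamma\to A^\times/\CC^*$. If the foliation $\Ff$ defined by $\delta$ is not linear, then $\delta=[\vartheta]$ for a function $\vartheta$ of the form \eqref{eq theta}.
\end{proposition}

\begin{proof}
Since $\Gamma$ is free abelian, the representation lifts to $\chi:\Gamma\to A^\times$. Since line bundles on $V$ are trivial, $\delta$ lifts to $\vartheta:V\to A\setminus\{0\}$. The ratio between $\vartheta(x+\gamma)$ and $\chi(\gamma)\vartheta(x)$ is a factor of automorphy of a line bundle $L'$ on $T$. As in \eqref{eq euler}, we have $c_1(\Nn_\Ff)=(k+1)c_1(L')$.

The bundle $\Nn_\Ff$ is globally generated and $c_1(\Nn_\Ff)\neq0$, so the Hermitian form of $L'$ is semipositive and non-zero. Its kernel is the Lie algebra of a subtorus $K$, and it descends to a polarization $\herm$ of $B=T/K$. Choose $L$ on $B$ with this Hermitian form. After multiplying $\vartheta$ by a nowhere vanishing scalar function and $\chi$ by a character, we may assume that \eqref{eq functional} holds.

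We are free to multiply $\vartheta$ by the exponential of a linear map $V\to A$. By Lemma \ref{lm normalized}(i), we may thus assume that $\chi$ is normalized. By Lemma \ref{lm normalized}(ii), applied to the cosets of $K$, the function $\vartheta$ is constant along $\fk$. It takes some values in $A^\times$ because $\delta$ is open, so $\chi$ is trivial on $\Gamma\cap\fk$. Hence $\vartheta$ and $\chi$ descend to $V_B$ and $\Gamma_B$.

Write $\chi=e^\lambda$ for an $\RR$-linear map $\lambda:V_B\to A$. After removing its $\CC$-linear part, we have $\lambda=\pi\herm(\tau,\cdot)$ for some $\tau\in V_B\otimes A$. So $\vartheta$ is a solution of
\begin{equation}\label{eq shifted}
\varphi(z+\gamma)=j(\gamma,z+\tau)\,\varphi(z).
\end{equation}
Choose ideals $A=I_0\supset\dots\supset I_{k+1}=0$ with one-dimensional quotients, and elements $c_r\in I_r\setminus I_{r+1}$. The algebra $A$ acts on $I_r/I_{r+1}$ through a homomorphism $A\to\CC$; let $\tau_r\in V_B$ be the corresponding image of $\tau$. A solution $\varphi$ of \eqref{eq shifted} with values in $I_r$ is congruent modulo $I_{r+1}$ to $c_r\theta_r(z+\tau_r)$, for some theta function $\theta_r$ of $L$. Then $\varphi(z)-c_r\theta_r(z+\tau)$ is a solution with values in $I_{r+1}$. Induction on $r$ gives \eqref{eq theta}.
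\end{proof}

The first of the following examples is of the logarithmic type considered in \cite[Section 5]{LBP}. The second shows that every algebra $\CC[t]/(p)$ occurs.

\begin{example}\label{ex toric}
Let $B=T/K$ be an abelian variety with $1\leq\dim B\leq k\leq\dim K$. Let $\theta_0,\dots,\theta_k$ be general sections of a very ample line bundle on $B$. Their divisors have simple normal crossings and no common point. Take linear forms $\ell_1,\dots,\ell_k$ on $V$ that are independent on $\fk$, and set
\[
\vartheta=(\theta_0,\,e^{\ell_1}\theta_1,\dots,e^{\ell_k}\theta_k):V\longrightarrow A=\CC^{k+1}.
\]
Given $x\in V$, let $J$ be the set of indices $i$ with $\theta_i(\bar x)=0$. Then $\CC\vartheta(x)+d\vartheta_x(\fk)$ is the coordinate subspace indexed by the complement of $J$. The differentials $d\theta_i$ with $i\in J$ are independent at $\bar x$. Hence $[\vartheta]$ is a submersion.
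\end{example}

\begin{example}
Let $B=T/K$ be an elliptic curve with $\dim K\geq k$, and let $\theta$ be a theta function with a single simple zero on $B$. Given $A=\CC[t]/(p)$ of dimension $k+1$, choose a generator $\tau$ whose eigenvalues are distinct modulo $\Gamma_B$, and choose $\ell$ with $\CC+\ell(\fk)=A$. Set $\vartheta(x)=e^{\ell(x)}\theta(\bar x+\tau)$. Then $\CC\vartheta(x)+d\vartheta_x(\fk)=A\vartheta(x)$. This ideal is either $A$ or a maximal ideal not containing $\theta'(\bar x+\tau)$. So $\vartheta$ defines a theta foliation.
\end{example}

\section{Equivariant maps to flag varieties}\label{sc flag}

In this section $S$ is a simple group of adjoint type with Lie algebra $\fs$, and $X=S/P$ is a flag variety of dimension $k\geq1$. We fix a representation $\rho:\Gamma\to S$ such that $\Ad\rho$ is normalized, and a holomorphic map
\[
f:V\longrightarrow X,\qquad f(x+\gamma)=\rho(\gamma)f(x).
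\]
The pull-back by $f$ of the tangent bundle of $X$ descends to a bundle $\Tt_f$ on $T$.

\subsection{Subvarieties of the cotangent bundle}

The cotangent space of $X$ at $y$ is the annihilator in $\fs^*$ of the isotropy subalgebra $\fp_y$. So $\Tt_f^*$ is a subbundle of $\Ee_{\Ad\rho}^*$. Its total space has dimension $n+k$ and consists of the $\Gamma$-orbits of pairs $(x,\mu)\in V\times\fs^*$ with $\mu(\fp_{f(x)})=0$. It carries the holomorphic map
\[
\nu:\Tt_f^*\longrightarrow V^*,\qquad \nu(x,\mu)=\mu\circ df_x .
\]
The next proof uses the Bruhat decomposition as in the usual proof that the Steinberg variety is Lagrangian \cite[Section 3.3]{CG}.

\begin{lemma}\label{lm compact}
Let $Y\subset\Tt_f^*$ be a compact irreducible analytic subset. Then there is a subtorus $K\subset T$ such that $\dim Y\leq\dim K$ and $\nu(Y)\subset\fk^\perp$.
\end{lemma}

\begin{proof}
Let $Y'\subset T$ be the image of $Y$. The sums $(Y'-Y')+\dots+(Y'-Y')$ form an increasing sequence of irreducible analytic subsets of $T$, which stabilizes at a subtorus $K$. The fibres of $Y\to Y'$ are compact analytic subsets of vector spaces, so they are finite. Hence $\dim Y\leq\dim K$.

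Since $Y$ is compact and connected, $\nu$ takes a single value $\xi\in V^*$ on it. We claim that the constant $1$-form $\xi$ on $T$ pulls back to zero on the smooth locus of $Y$. It then pulls back to zero under the sum map onto $K$, which is generically a submersion, so that $\xi\in\fk^\perp$.

The set $Y$ lies in a projective bundle over $T$, so it has a K\"ahler resolution. On this resolution, $\mu$ is a holomorphic section of the pull-back of $\Ee^*_{\Ad\rho}$, and it is flat by Lemma \ref{lm normalized}. Thus a small ball $\Delta$ in the smooth locus of $Y$ lifts to a family $(x(s),\mu)$, $s\in\Delta$, with $\mu$ constant.

Fix $s_0\in\Delta$, and let $P_0$ be the stabilizer of $f(x(s_0))$. It has finitely many orbits in $X$, so $f\circ x$ maps a non-empty open subset of $\Delta$ into one of them. The tangent vectors to this orbit are induced by the Lie algebra of $P_0$, on which $\mu$ vanishes. Therefore $x^*\xi=\mu\circ d(f\circ x)$ vanishes on that open subset. The claim follows, since $Y$ is irreducible.
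\end{proof}

\begin{proposition}\label{pr dimension}
Let $C\subset\Tt_f^*$ be a closed irreducible analytic subset, and let $\phi:C\to V^*$ be a proper holomorphic map. Denote by $\langle\phi(C)\rangle$ the linear span of its image. Then there is a subtorus $K\subset T$ such that
\[
\nu(C)\subset\fk^\perp\qquad\text{and}\qquad\dim C\leq\dim K+\dim\langle\phi(C)\rangle .
\]
\end{proposition}

\begin{proof}
For each subtorus $K$, the set $C_K=C\cap\nu^{-1}(\fk^\perp)$ is analytic. There are countably many subtori, so some point $c\in C$ lies outside every $C_K$ that is different from $C$. Let $Y$ be an irreducible component through $c$ of the fibre of $\phi$. It is compact, and $\dim Y\geq\dim C-\dim\langle\phi(C)\rangle$. For the subtorus $K$ given by Lemma \ref{lm compact} we have $\dim Y\leq\dim K$ and $c\in C_K$. Hence $C_K=C$.
\end{proof}

\subsection{Commutative groups with dense orbits}

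Let $Z\subset S$ be a connected commutative algebraic subgroup containing $\rho(\Gamma)$, with Lie algebra $\fz$. We say that $f$ is {\em transverse to the $Z$-orbits} if
\[
df_x(V)+\fz\cdot f(x)=T_{f(x)}X\qquad\text{for all }x\in V.
\]

\begin{proposition}\label{pr dense orbit}
If $f$ is transverse to the $Z$-orbits, then every $Z$-invariant irreducible closed subvariety $D\subset X$ that meets $f(V)$ contains a dense $Z$-orbit.
\end{proposition}

\begin{proof}
Let $d=\dim D$, and let $e$ be the largest dimension of an orbit in $D$. Over the open subset of $D$ where the orbits have dimension $e$, the cotangent vectors of $X$ that annihilate $\fz$ form a vector bundle of rank $k-e$. Its closure $M\subset T^*X$ is a $Z$-invariant cone of dimension $k+d-e$, and it contains the zero section over $D$.

The pairs $(x,\mu)$ with $(f(x),\mu)\in M$ form a non-empty closed cone in $\Tt_f^*$. Locally, this cone is the preimage of $M$ under a map from a manifold of dimension $n+k$ to a manifold of dimension $2k$. So an irreducible component $C$ of it satisfies
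\[
\dim C\geq n+d-e .
\]
By transversality, $\nu(x,\mu)\neq0$ for every point of the cone with $\mu\neq0$. Since $T$ is compact and $\nu$ is linear on the fibres, $\nu|_C$ is proper. Proposition \ref{pr dimension} with $\phi=\nu$ gives
\[
\dim C\leq\dim K+\dim\fk^\perp=n .
\]
Hence $d=e$.
\end{proof}

We now show that this property singles out projective space. The passage from commutative actions on $\PP^k$ to finite algebras in the proof is due to Knop and Lange \cite{KL} and to Hassett and Tschinkel \cite{HT}.

\begin{proposition}\label{pr projective space}
Suppose that $P$ is maximal. Let $Z\subset S$ be a connected commutative algebraic subgroup with a dense orbit in $X$ and in each $Z$-invariant prime divisor. Then there is an algebra $A=\CC[t]/(p)$ such that
\begin{equation}\label{eq standard}
X=\PP(A),\qquad S=\PGL(A),\qquad Z=A^\times/\CC^* .
\end{equation}
\end{proposition}

\begin{proof}
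Since $Z$ is commutative and acts faithfully, its open orbit is isomorphic to $Z$. This orbit is affine, so its complement is a non-empty union of invariant prime divisors $D_i$. The wedge product of a basis of $\fz$ is a section of $-K_X$; let $\sum m_iD_i$ be its divisor. Each $\eta\in\fz^*$ defines an invariant $1$-form on the open orbit, which we regard as a closed rational $1$-form on $X$.

Fix a point in the dense orbit of $D_i$. Choose a basis $\zeta_1,\dots,\zeta_k$ of $\fz$ such that $\zeta_2,\dots,\zeta_k$ are independent at this point. There are local coordinates $(t,w_2,\dots,w_k)$ with $D_i=\{t=0\}$ and $\zeta_j=\partial_{w_j}$ for $j\geq2$. Since $\zeta_1$ commutes with these fields,
\[
\zeta_1=\varphi(t)\,\partial_t+\sum_{j\geq2}\varphi_j(t)\,\partial_{w_j},
\]
where $\varphi$ vanishes to order $m_i$. It follows that
\[
\eta=\frac{\eta(\zeta_1)-\sum_{j\geq2}\eta(\zeta_j)\varphi_j(t)}{\varphi(t)}\,dt+\sum_{j\geq2}\eta(\zeta_j)\,dw_j .
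\]
Taking the coefficients of $t^{-1}dt,\dots,t^{-m_i}dt$ for each $i$, we obtain a linear map $\fz^*\to\bigoplus_i\CC^{m_i}$. It is injective, because $X$ has no non-zero holomorphic $1$-forms. It is not surjective, because the residue theorem on a general complete intersection curve gives $\sum_i\deg(D_i)\operatorname{Res}_{D_i}\eta=0$. Therefore
\[
\sum_i m_i\geq k+1 .
\]
Since $X$ has Picard number one, its Fano index is at least $k+1$. By the theorem of Kobayashi and Ochiai \cite{KO}, this forces $X\cong\PP^k$.

The preimage $\widetilde Z\subset\GL_{k+1}$ of $Z$ is connected. Its commutators are scalars of determinant one, so it is commutative. Its linear span is a commutative algebra $A$ with a cyclic vector, which identifies $\CC^{k+1}$ with $A$. Comparing dimensions gives $\widetilde Z=A^\times$. The divisors $D_i$ are then the hyperplanes $\PP(I)$, where $I$ runs over the maximal ideals of $A$. Each contains a dense orbit, so each $I$ is principal. Thus $A$ is a product of algebras $\CC[t]/(t^m)$, and it is generated by one element.

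A simple subgroup of $\PGL_{k+1}$ that is transitive on $\PP^k$ is either $\PGL_{k+1}$ or $\PSp_{k+1}$ \cite{demazure}. In the second case, every traceless element of $A$ is skew-adjoint for the symplectic form. If $\tau$ is a traceless generator, then the traceless part of $\tau^2$ is both skew-adjoint and self-adjoint, so it vanishes. Hence $k=1$, and then $\PSp_2=\PGL_2$.
\end{proof}

\begin{corollary}\label{co flag}
Suppose that $f$ is transverse to the $Z$-orbits and that every non-zero quotient bundle of $\Tt_f$ has non-zero first Chern class. Then \eqref{eq standard} holds for some $A=\CC[t]/(p)$.
\end{corollary}

\begin{proof}
Choose a maximal parabolic subgroup $P'\supset P$, and let $f':V\to X'=S/P'$ be the induced map. It is transverse to the $Z$-orbits, and $c_1(\Tt_{f'})\neq0$.

Let $D\subset X'$ be a $Z$-invariant prime divisor. A multiple of $D$ is the divisor of a section of $-lK_{X'}$ for some $l>0$, and $Z$ acts on this section through a character. If $f'(V)$ did not meet $D$, the pull-back of the section would identify $(\det\Tt_{f'})^{\otimes l}$ with a flat line bundle, which is impossible. So $f'(V)$ meets every such $D$.

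By Propositions \ref{pr dense orbit} and \ref{pr projective space}, \eqref{eq standard} holds for $X'$. In particular $\dim Z=\dim X'$. By Proposition \ref{pr dense orbit}, $Z$ also has a dense orbit in $X$. Hence $X=X'$.
\end{proof}

\section{Transverse Cartan geometries on complex tori}\label{sc geometries}

Let $(E,\omega)$ be a transverse Cartan geometry of type $(G,H)$ on a foliation $\Ff$ with span $U$. We replace $E$ by one of its connected components, and $H$ by the open subgroup preserving that component. We may also replace $H$ by an open subgroup of finite index, at the cost of passing to a finite \'etale cover of $T$. Neither operation changes $\fh$ or $U$.

The bundle $E(\fg)$ carries the two connections $\nabla$ and $\nabla^0$. Both preserve the Lie bracket.

\subsection{The span of the foliation}

Denote by
\[
\psi:E(\fg)\longrightarrow E(\fg/\fh)\cong\Nn_\Ff\longrightarrow(V/U)\otimes\Oo_T
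\]
the natural surjection. When $U=V$, the next statement reduces to the flatness theorem of \cite{BD-turbulent}.

\begin{proposition}\label{pr span}
For all $u\in U$ we have $\kappa(u,\cdot)=0$ and $\nabla_u\psi=0$. There is an $H$-invariant subalgebra $\fh\subset\fm\subset\fg$ such that $\ker\psi=E(\fm)$. In particular,
\[
(U\otimes\Oo_T)/\Ff\cong E(\fm/\fh).
\]
\end{proposition}

\begin{proof}
Let $v\in\Ff_x$ and $w\in V$, regarded as constant vector fields. The global section $\kappa(v,w)$ of $E(\fg)$ vanishes at $x$, so it vanishes identically. This proves the first assertion.

Choose a local section of $E$, and write again $\omega$ for the pull-back of $\omega$ along it. Then $\psi$ becomes a family of linear maps $\fg\to V/U$ with $\psi(\fh)=0$ and $\psi(\omega(w))=w \bmod U$. Differentiating these identities, we find that $(\partial_w\psi)(\fh)=0$ and that
\begin{equation}\label{eq structure}
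(\partial_v\psi)(\omega(w))-(\partial_w\psi)(\omega(v))=\psi\big([\omega(v),\omega(w)]\big)-\psi\big(\kappa(v,w)\big)
\end{equation}
for all $v,w\in V$. We also have
\[
\nabla_v\psi=\partial_v\psi-\psi\circ\ad\omega(v).
\]
If $v\in\Ff_x$, then $\omega(v)\in\fh$ at $x$. At that point $\nabla_v\psi$ vanishes on $\fh$, and it vanishes on $\omega(V)$ by \eqref{eq structure}. So the global tensor $\nabla_v\psi$ vanishes at $x$, and hence everywhere. This proves the second assertion.

For $v=u\in U$, equation \eqref{eq structure} now reads $(\partial_w\psi)(\omega(u))=0$. Thus every $\partial_w\psi$ vanishes on $\ker\psi=\fh+\omega(U)$, which means that this subspace of $\fg$ is locally constant. This holds along every local section of the connected bundle $E$. So the subspace is constant on $E$, and it is $H$-invariant. Call it $\fm$.

For $y\in\fm$ and $u\in U$ we have $\psi([\omega(u),y])=(\partial_u\psi)(y)=0$. Together with $[\fh,\fm]\subset\fm$, this shows that $\fm$ is a subalgebra.
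\end{proof}

Note that $\Ff$ is linear if and only if $\fm=\fh$. Since $\psi$ is parallel for $\nabla^0$, this connection preserves $E(\fm)$.

\begin{lemma}\label{lm not semisimple}
Suppose that $\Ff$ is not linear, and let $\fr$ be the radical of $\fm$. Then the image of $\fh$ in $\fm/\fr$ has non-zero radical.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $\fh=\fl+(\fh\cap\fr)$, where $\fl$ is a Levi subalgebra of $\fh$. After passing to a finite cover, we may assume that $H$ acts on $\fm$ through the identity component $\Aut(\fm)^\circ$. The connection $\nabla^0$ then gives a flat connection on the $\Aut(\fm)^\circ$-bundle associated with $E$.

Set $\fd=\Der(\fm)$. For $y\in\fh$, let $\epsilon(y)$ be the trace of $\ad y$ on $\fm/\fh$. We claim that $\epsilon(y)=0$ whenever $\ad y\in[\fd,\fd]$. Write $y=y_1+y_2$ with $y_1\in\fl$ and $y_2\in\fh\cap\fr$. Since $\fl$ is semisimple, we have $\epsilon(y_1)=0$ and $\ad y_1\in[\fd,\fd]$. Since $\ad\fr$ is a solvable ideal of $\fd$, the element $\ad y_2$ lies both in $[\fd,\fd]$ and in the radical of $\fd$. Such an element is nilpotent in every finite-dimensional representation \cite[\S5.3]{bourbaki}. So $\epsilon(y_2)=0$, which proves the claim.

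Consequently $\epsilon=\tilde\epsilon\circ\ad$ for a linear form $\tilde\epsilon$ on $\fd$ that vanishes on $[\fd,\fd]$. This form is invariant under $\Aut(\fm)^\circ$. Computed with a smooth connection on $E$, its Chern--Weil class is $c_1(E(\fm/\fh))$. Computed with $\nabla^0$, it is zero. This contradicts Lemma \ref{lm positive}.
\end{proof}

\subsection{Projective quotients}\label{sc quotients}

Suppose that $\fj\subset\fm$ is an $H$-invariant ideal such that $\fs=\fm/\fj$ is simple. Suppose also that $H$ acts on $\fs$ through a proper parabolic subgroup $P$ of the adjoint group $S$, and set $X=S/P$.

Every derivation of $\fm$ preserves $\fj$, since it preserves $\fr$ and induces an inner derivation of $\fm/\fr$. So $\nabla^0$ induces flat connections on $E(\fs)$ and on the $S$-bundle associated with $E$. We trivialize them over $V$ by parallel transport of a point of $E$. The monodromy $\rho:\Gamma\to S$ is such that $\Ad\rho$ is normalized, being a subquotient of a normalized representation. The base point of $X$ is fixed by $H$, so it defines a section of $E\times_HX$. This section is a $\rho$-equivariant map
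\[
f:V\longrightarrow X,\qquad\text{with }\ \Tt_f\cong E(\fs/\fp).
\]

For $u\in U$, the operator $\nabla_u=\partial_u+\ad\omega(u)$ also acts on $E(\fs)$, because $\omega(u)\in\fm$. The difference $\nabla_u-\nabla^0_u$ is a holomorphic derivation of $E(\fs)$. By Lemma \ref{lm normalized}, it is given in our trivialization by a constant $a(u)\in\fs$ fixed by $\rho(\Gamma)$. The elements $a(u)$ commute with each other, because $\kappa$ vanishes on $U$. Let $Z\subset S$ be the identity component of the Zariski closure of the commutative group generated by $\rho(\Gamma)$ and $\exp a(U)$.

\begin{proposition}\label{pr quotient}
The identifications \eqref{eq standard} hold for some $A=\CC[t]/(p)$. Moreover, $\Ff$ is tangent to a theta foliation $\Ff'$ of $T$, and the projection $U\otimes\Oo_T\to\Nn_{\Ff'}$ is identified with the natural surjection $U\otimes\Oo_T\to E(\fs/\fp)$.
\end{proposition}

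\begin{proof}
Choose a local section of $E$, and let $g(x)\in S$ be the change from the corresponding frame to the flat frame. Then $f=gP$, and for $u\in U$ the image of $\omega(u)$ in $\fs$ is $g^{-1}\partial_ug+\Ad(g^{-1})a(u)$. Hence the natural surjection $U\otimes\Oo_T\to\Tt_f$ is given by
\begin{equation}\label{eq derivative}
u\longmapsto df_x(u)+a(u)\cdot f(x).
\end{equation}
In particular, $f$ is transverse to the $Z$-orbits.

The map \eqref{eq derivative} vanishes on $\Ff$. By Lemma \ref{lm positive}, all non-zero quotients of $\Tt_f$ have non-zero first Chern class, and the same is true on any finite cover. We apply Corollary \ref{co flag} on a finite cover whose lattice is mapped into $Z$ by $\rho$, and we obtain \eqref{eq standard}. An automorphism of $X$ commuting with $Z$ preserves the open orbit, and so it belongs to $Z$. Therefore the whole group $\rho(\Gamma)$ lies in $Z$.

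Extend $a$ to a linear map $V\to\fz$, and set
\[
\delta(x)=\exp(a(x))\,f(x).
\]
This map is equivariant for $\gamma\mapsto\rho(\gamma)\exp a(\gamma)\in Z$. Up to the action of $\exp a(x)$, its differential restricts on $U$ to \eqref{eq derivative}. So $\delta$ is a submersion, and it defines a foliation $\Ff'\supset\Ff$ with $\Nn_{\Ff'}\cong\Tt_f$. Since $c_1(\Tt_f)\neq0$, this foliation is not linear. It is a theta foliation by Proposition \ref{pr normal form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm general}]
After passing to a finite cover, we may assume that the Zariski closure $\overline H$ of the image of $H$ in $\Aut(\fm/\fr)$ is connected. The image of $\fh$ in $\fm/\fr=\Der(\fm/\fr)$ is an ideal in the Lie algebra of $\overline H$. By Lemma \ref{lm not semisimple}, the radical of $\overline H$ is non-trivial.

If the unipotent radical of $\overline H$ is non-trivial, then its normalizer lies in a proper parabolic subgroup \cite{BT}. Otherwise, $\overline H$ centralizes a non-trivial algebraic torus. In both cases $\overline H$ lies in a proper parabolic subgroup of $\Aut(\fm/\fr)^\circ$. So its projection to some simple factor $S$ lies in a proper parabolic subgroup $P\subset S$. Both statements now follow from Proposition \ref{pr quotient}.
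\end{proof}

\section{Parabolic and primitive models}\label{sc parabolic}

Suppose that the model is parabolic, with factors $(G_i,P_i)$. The subalgebra $\fm$ contains $\fh=\bigoplus\fp_i$, so it is parabolic as well. Thus $\fm=\bigoplus\fm_i$ with $\fp_i\subset\fm_i\subset\fg_i$.

\begin{lemma}\label{lm factors}
If $\fm_i\neq\fp_i$, then $\fm_i=\fg_i$ and $(G_i,P_i)$ is projective.
\end{lemma}

\begin{proof}
The algebra $\fp_i$ contains the radical of $\fm_i$, so its image in some simple quotient $\fs$ of $\fm_i$ is a proper parabolic subalgebra. We apply Proposition \ref{pr quotient} to this quotient. If $\fm_i=\fg_i$, it says that $(G_i,P_i)$ is projective. We suppose that $\fm_i\neq\fg_i$ and show that $Z$ is trivial, contradicting \eqref{eq standard}.

Let $Q\subset G$ be the parabolic subgroup with Lie algebra $\fm$, and let $R\subset Q$ be the kernel of its action on $\fg/\fm$. Trivialize $E(\fg)$ over $V$ using $\nabla^0$, as in Section \ref{sc quotients}, and let $\rho_0:\Gamma\to G$ be the monodromy. We have $\nabla_u=\partial_u+\ad a_0(u)$ for constants $a_0(u)\in\fg$, and $\psi$ is a constant $\rho_0$-invariant map with kernel $\fm$. For $u\in U$, the identity $\nabla_u\psi=0$ means that $\psi\circ\ad a_0(u)=0$. So $\rho_0(\Gamma)$ and $\exp a_0(U)$ lie in $R$. Hence $Z$ lies in the image of $R$ under $Q\to S$, and it suffices to show that this image is finite.

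Let $\fn_i\neq0$ be the nilradical of $\fm_i$. The Killing form identifies $\fg_i/\fm_i$ with $\fn_i^*$. So the $i$-th component of the Lie algebra of $R$ is the centralizer of $\fn_i$ in $\fm_i$. It is an ideal of $\fm_i$, and thus it is the sum of its intersections with $\fn_i$ and with a reductive Levi factor. The latter intersection commutes with $\fn_i$ and with the opposite nilradical, so it is a proper ideal of $\fg_i$, and it vanishes. Therefore the centralizer lies in $\fn_i$ and maps to zero in $\fs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm classification}]
Let $\Ff$ have a transverse Cartan geometry with parabolic model, and let $J$ be the set of indices $i$ with $\fm_i\neq\fp_i$. By Proposition \ref{pr span} and Lemma \ref{lm factors},
\[
(U\otimes\Oo_T)/\Ff\cong\bigoplus_{i\in J}E(\fg_i/\fp_i).
\]
For $i\in J$, let $\Ff_i$ be the theta foliation given by Proposition \ref{pr quotient} with $\fs=\fg_i$. Then $U\otimes\Oo_T\to\bigoplus_{i\in J}\Nn_{\Ff_i}$ is surjective with kernel $\Ff$. So $\Ff$ is the transverse intersection of the linear foliation $U\otimes\Oo_T$ and the $\Ff_i$.

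Conversely, linear foliations of positive codimension and theta foliations are transversely projective. A transverse intersection of such foliations is defined by an equivariant submersion from $V$ to a product of projective spaces. This is a flat geometry with parabolic model.

Finally, if the model is projective and $\Ff$ is not linear, then $\fm=\fg$ and $U=V$. So $\kappa=0$ by Proposition \ref{pr span}, and $\Ff=\Ff_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm models}]
Suppose that \eqref{eq conjecture} fails for $(G,H)$. If the model is parabolic, it has a projective factor by Lemma \ref{lm factors}. If it is primitive, then in Theorem \ref{tm general} we have $\fm=\fg$, and $\fh$ is the full preimage of the stabilizer of a point of $\PP^k$. The kernel of $\fg\to\mathfrak{sl}_{k+1}$ is an ideal contained in $\fh$, so it vanishes by faithfulness. Hence $H$ is parabolic, $G/H=\PP^k$ and $G=\PGL_{k+1}$.

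Conversely, Example \ref{ex toric} shows that \eqref{eq conjecture} fails for every projective model. Let $(G',H')$ be any other model, and let $T'=V'/\Gamma'$ be a torus of dimension $\dim G'/H'$. A linear isomorphism from $V'$ onto a complement of $\fh'$ in $\fg'$ defines a Cartan geometry on the trivial $H'$-bundle, transverse to the foliation of $T'$ by points. Taking the product with Example \ref{ex toric}, we see that \eqref{eq conjecture} fails for every model with a projective factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm existence}]
The condition in the first statement is sufficient by Example \ref{ex toric}.

Let $\Ff$ be a non-linear transversely projective foliation of codimension $q$. By Theorem \ref{tm classification}, it is a theta foliation attached to an ample line bundle $L$ on a non-zero quotient $B=T/K$. The sequence \eqref{eq euler} gives
\[
c_1(L_T)^{q+1}=c_{q+1}(L_T\otimes\Ee_\chi)=0,
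\]
so $\dim B\leq q$. (This bound also follows from \cite[Theorem A]{LBP}.)

It remains to prove that $\dim K\geq q$. We have $U=V$, and we take $f$ and $a$ as in Section \ref{sc quotients}, with $\fs=\fg$. The transpose of the surjection \eqref{eq derivative} is a map $\phi:\Tt_f^*\to V^*$ that is linear and injective on each fibre, and hence proper. Apply Proposition \ref{pr dimension} to $C=\Tt_f^*$, which has dimension $n+q$. We obtain a subtorus $K'$ with $\dim K'\geq q$ and $\nu(\Tt^*_f)\subset(\fk')^\perp$.

This inclusion says that $f$ is constant along $\fk'$. So $\Nn_\Ff\cong\Tt_f$ restricts to a flat bundle on $K'$, and the Hermitian form of $L_T$ vanishes on $\fk'$. That form is semipositive with kernel $\fk$, so $K'\subset K$. This proves the first statement.

For the second statement, sufficiency follows by taking $q=\dim B$. Necessity follows from Theorem \ref{tm general}(ii) and the first statement, since the existence of an abelian quotient of a given dimension is invariant under isogeny.
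\end{proof}

\end{document}
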